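# A short proof of the universal formula for extreme first passage statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** When many searchers diffuse toward a target, the earliest arrivals set the timescale of the search. Lawley proved that the moments of the $k$th fastest first passage time among $N$ independent searchers are determined, as $N\to\infty$, by the logarithmic short time behavior of one searcher. His proof compares the searchers with one-dimensional Brownian motions and relies on the extreme statistics already known for those. Here we prove the theorem from first principles, with the same hypotheses and conclusion. Two union bounds enclose each moment between explicit functions of the survival probability at a single time $t$, and the choice $t=c/\ln N$ finishes the proof. All moments and all $k$ are treated together. The same inequality covers anomalous diffusion and shows that the hypotheses of the theorem are necessary.

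## I. Introduction

A reaction or a cellular response often starts as soon as the first few of many diffusing particles reach a target [1, 2]. Its timescale is then set by the smallest of many first passage times (FPTs), which can lie far below the typical FPT of one particle.

To be concrete, suppose that $N$ searchers have independent and identically distributed (iid) FPTs $\tau_1,\dots,\tau_N$. Sort these times, counting repeated values with multiplicity, as

$$
T_{1,N}\le T_{2,N}\le\dots\le T_{N,N}. \tag{1}
$$

Thus $T_{k,N}$ is the time of the $k$th arrival. For a wide class of diffusions, Lawley [3] showed that

$$
\mathbb E[(T_{k,N})^m]\sim\Big(\frac{L^2}{4D\ln N}\Big)^m\quad\text{as }N\to\infty. \tag{2}
$$

Here $D$ is a diffusivity, $L$ is a geodesic distance from the starting region to the target, and $\sim$ says that the ratio of the two sides tends to one.

Formula (2) comes from the main theorem of Ref. [3], which applies to any FPT with the appropriate short time behavior. That theorem was proved by reducing it to a known special case, escape of Brownian motion from an interval [4, 5].

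In this paper we give a direct proof that needs no special case. It uses only the union bound, the monotonicity of the survival probability, and the tail integral formula for a moment. Section II states the theorem and explains the idea, and Section III gives some consequences. Section IV compares the argument with earlier work. Appendix A contains the complete proof.

## II. Main theorem

Write

$$
S(t):=\mathbb P(\tau_1>t),\qquad F(t):=1-S(t)
$$

for the survival probability and the distribution function of one FPT. Neither is assumed to be continuous.

**Theorem 1** (Lawley [3, Theorem 1]). *Let $\tau_1,\tau_2,\dots$ be iid and nonnegative. Suppose that there are constants $r\ge1$ and $C>0$ with*

$$
A:=\int_0^\infty S(t)^r\,dt<\infty \tag{3}
$$

*and*

$$
\lim_{t\to0+}t\ln F(t)=-C. \tag{4}
$$

*Then, for each real $m\ge1$ and each integer $k\ge1$,*

$$
\mathbb E[(T_{k,N})^m]\sim\Big(\frac{C}{\ln N}\Big)^m\quad\text{as }N\to\infty. \tag{5}
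$$

The idea is clearest when $m=k=1$. Cut the integral $\mathbb E[T_{1,N}]=\int_0^\infty S(s)^N\,ds$ at an arbitrary time $t>0$. Because $S$ is nonincreasing, for $N>r$ we get

$$
t\,S(t)^N\le\mathbb E[T_{1,N}]\le t+A\,S(t)^{N-r}. \tag{6}
$$

Now take $t=c/\ln N$. By (4), the expected number of arrivals by this time is

$$
NF(t)=N^{1-C/c+o(1)}.
$$

If $c<C$, this number vanishes, so the left side of (6) is asymptotic to $t$. If $c>C$, it grows like a power of $N$. Then $S(t)^{N-r}$ decays faster than every power of $N$, so the right side of (6) is asymptotic to $t$. Letting $c\to C$ from each side gives (5).

Passing to general $m$ and $k$ costs only a polynomial factor in the remainder, and this rapid decay absorbs it. Appendix A gives the details.

## III. Applications of Theorem 1 and its proof

### A. Diffusive search

Consider a one-dimensional Brownian searcher with diffusivity $D$ that starts at the origin, and let $\tau_1$ be its escape time from $(-L,L)$. The reflection principle and a union bound over the two endpoints give

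$$
\operatorname{erfc}\Big(\frac{L}{\sqrt{4Dt}}\Big)\le F(t)\le2\operatorname{erfc}\Big(\frac{L}{\sqrt{4Dt}}\Big).
$$

Since $\ln\operatorname{erfc}(x)\sim-x^2$ as $x\to\infty$, condition (4) holds with $C=L^2/(4D)$. The lower bound also gives $S(t)\le L/\sqrt{\pi Dt}$, so (3) holds with $r=3$. Theorem 1 therefore yields (2). This example was an input to the original proof, and here it is a consequence.

Ref. [3] also treats space-dependent diffusivity and drift, manifolds with reflecting obstacles, and partially absorbing targets. It verifies (3) and (4) in those settings using the heat kernel asymptotics of Varadhan [6] and Norris [7]. These verifications are separate from the proof of Theorem 1, and we neither use nor repeat them.

### B. Anomalous diffusion and growing $k$

For anomalous diffusion, condition (4) typically holds with a different power of $t$ [8, 9]. Our proof covers this case, and it also allows $k$ to grow with $N$.

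**Corollary 2.** *Assume (3), and suppose that $t^\beta\ln F(t)\to-C$ as $t\to0+$ for some $\beta>0$ and $C>0$. Let $m\ge1$ be fixed, and let $k=k_N\ge1$ be integers with $\ln k_N=o(\ln N)$. Then*

$$
\mathbb E[(T_{k,N})^m]\sim\Big(\frac{C}{\ln N}\Big)^{m/\beta}\quad\text{as }N\to\infty.
$$

For fixed $k$ and $\beta\le1$, this is Theorem 6 of Ref. [8]. For $k=1$ and any $\beta>0$, it is Theorem 1 of Ref. [9].

### C. Necessity of the hypotheses

The bounds in our proof can also be used to recover the behavior of one searcher from that of many.

**Corollary 3.** *Let $\tau_1,\tau_2,\dots$ be iid and nonnegative. If (5) holds for some $C>0$ and a single pair $m\ge1$, $k\ge1$, then (3) holds for some $r\ge1$, and (4) holds with the same $C$.*

In particular, (5) for one pair $(m,k)$ implies (5) for every pair. Both corollaries are proved in Appendix B.

## IV. Discussion

We have derived Theorem 1 from one two-sided inequality, Eq. (A1) below, which holds at finite $N$. The short time hypothesis enters only once, when $t=c/\ln N$ is substituted into this inequality.

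The $1/\ln N$ law goes back to Weiss, Shuler, and Lindenberg [4], who obtained it in one dimension. Theorem 1 and the general formula (2) are due to Lawley [3]. He also obtained Gumbel limits under finer short time assumptions [5] and the extensions to anomalous diffusion noted above [8, 9]. Ref. [10] reviews the subject.

The proof in Ref. [3] has four ingredients:

1. It bounds $S$ near zero between the survival probabilities of two Brownian escape problems.
2. It imports the large $N$ moment asymptotics of those problems from Refs. [4, 5]. These asymptotics are themselves an instance of (5).
3. It controls large times using the finiteness of higher moments, whose verification is left to the reader.
4. For $k\ge2$, it expands $\mathbb P(T_{k,N}>t)$ into binomial terms and needs each of $k-1$ further integrals to be negligible. This verification is also left to the reader.

The present proof dispenses with the first two ingredients. It replaces the third by the inequality $sS(s)^r\le A$ and the fourth by a union bound. This comparison is with Ref. [3]; we have not examined the proofs of the extensions in Refs. [8, 9].

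The tools we use have earlier sources. The dichotomy between $NF(t)\to0$ and $NF(t)\to\infty$ underlies Gnedenko's theory of relatively stable maxima [11], applied here to $1/\tau_n$. Passing from limit laws for extremes to their moments is classically a separate step [12], which (A1) makes unnecessary. Our lower bound combines Markov's inequality with a union bound at time $c/\ln N$. Bao [13] uses the same argument for the mean fastest FPT of interacting searchers. The fact that taking minima improves integrability is also well known; see Papadatos [14] for sharp inequalities. Finally, Ref. [3] already factors a large power of $S$ out of a tail integral, at a cutoff independent of $N$.

The simplification comes from placing that cutoff at $c/\ln N$, just above the claimed answer. Below the cutoff, the trivial bound $\mathbb P(T_{k,N}>s)\le1$ already gives the sharp constant as $c\downarrow C$, so no integral remains to be evaluated asymptotically. Above the cutoff, the contribution is so small that a loss of $N^k$ does not matter. This also explains why $k$ does not appear on the right side of (5).

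## Appendix A: Proof of Theorem 1

We begin with the general form of (6). It does not use (4).

**Proposition 4.** *Assume (3). For every real $m\ge1$, all integers $k\ge1$ and $N>k+rm$, and every $t>0$,*

$$
t^m\big(1-NF(t)\big)\;\le\;\mathbb E[(T_{k,N})^m]\;\le\;t^m+mA^mN^k\,e^{-(N-k-rm)F(t)}. \tag{A1}
$$

*Proof of Proposition 4.* Write $T=T_{k,N}$. If $T\le t$, then at least one of the $N$ times is at most $t$. Hence

$$
\mathbb E[T^m]\ge t^m\,\mathbb P(T>t)\ge t^m\big(1-NF(t)\big).
$$

If $T>s$, then some $N-k$ of the times all exceed $s$. They can be chosen in $\binom Nk\le N^k$ ways, so $\mathbb P(T>s)\le N^kS(s)^{N-k}$. Hence

$$
\mathbb E[T^m]=\int_0^\infty ms^{m-1}\,\mathbb P(T>s)\,ds\le t^m+mN^k\int_t^\infty s^{m-1}S(s)^{N-k}\,ds.
$$

Since $S$ is nonincreasing, $sS(s)^r\le\int_0^sS(u)^r\,du\le A$. Thus, for $s\ge t$,

$$
\begin{aligned}
s^{m-1}S(s)^{N-k}&=\big(sS(s)^r\big)^{m-1}\,S(s)^{N-k-rm}\,S(s)^r\\
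&\le A^{m-1}\,S(t)^{N-k-rm}\,S(s)^r.
\end{aligned}
$$

The last factor has integral at most $A$, and $S(t)=1-F(t)\le e^{-F(t)}$. This gives the upper bound in (A1). $\square$

*Proof of Theorem 1.* Fix $c>0$ and take $t=c/\ln N$ in (A1). By (4),

$$
F(t)=e^{-(C+o(1))/t}=N^{-C/c+o(1)}\quad\text{as }N\to\infty. \tag{A2}
$$

If $c<C$, then $NF(t)\to0$, and the lower bound gives

$$
\liminf_{N\to\infty}\,(\ln N)^m\,\mathbb E[(T_{k,N})^m]\ge c^m.
$$

If $c>C$, then the exponential in (A1) equals $\exp(-N^{1-C/c+o(1)})$, which decays faster than every power of $N$. The upper bound gives

$$
\limsup_{N\to\infty}\,(\ln N)^m\,\mathbb E[(T_{k,N})^m]\le c^m.
$$

Letting $c\uparrow C$ in the first inequality and $c\downarrow C$ in the second proves (5). $\square$

## Appendix B: Proofs of the corollaries

*Proof of Corollary 2.* Fix $c>0$ and take $t=(c/\ln N)^{1/\beta}$ in (A1). As in (A2), we have $F(t)=N^{-C/c+o(1)}$.

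If $c<C$, the left side of (A1) is asymptotic to $t^m$. If $c>C$, note that $k=N^{o(1)}$ implies $N-k-rm\sim N$ and $N^k=\exp(N^{o(1)})$. The last term in (A1) is therefore

$$
mA^m\exp\big(N^{o(1)}-N^{1-C/c+o(1)}\big)=o(t^m),
$$

so the right side is asymptotic to $t^m$. Now let $c\to C$ from each side. $\square$

*Proof of Corollary 3.* By (5), there is an $n\ge k$ with $B:=\mathbb E[(T_{k,n})^m]<\infty$. Markov's inequality gives

$$
S(t)^n\le\mathbb P(T_{k,n}>t)\le Bt^{-m}.
$$

Thus $S(t)^{2n}\le\min\{1,B^2t^{-2m}\}$, which is integrable. So (3) holds with $r=2n$, and Proposition 4 applies.

Fix $c>0$ and put $t_N=c/\ln N$. If $c>C$, then (5) and the lower bound in (A1) give

$$
NF(t_N)\ge1-(C/c)^m+o(1).
$$

The right side has a positive limit, so

$$
\liminf_{N\to\infty}t_N\ln F(t_N)\ge-c. \tag{B1}
$$

If $c<C$, then (5) gives $\mathbb E[(T_{k,N})^m]-t_N^m\ge1/N$ for large $N$. The upper bound in (A1) then forces

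$$
F(t_N)\le\frac{\ln(mA^mN^{k+1})}{N-k-rm}=N^{-1+o(1)},
$$

so

$$
\limsup_{N\to\infty}t_N\ln F(t_N)\le-c. \tag{B2}
$$

Finally, $\ln F$ is nonpositive and nondecreasing. Hence, for $t_{N+1}\le t\le t_N$,

$$
t_N\ln F(t_{N+1})\le t\ln F(t)\le t_{N+1}\ln F(t_N).
$$

Since $t_{N+1}/t_N\to1$, the bounds (B1) and (B2) extend from the sequence $t_N$ to $t\to0+$. Letting $c\to C$ from each side proves (4). $\square$
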